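\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\eps{\varepsilon}
\def\ex{\mathrm{ex}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\Ent{\mathrm{Ent}}
\def\dist{\mathrm{dist}}

\title{On cube-free graphs and almost rainbow cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1969, Erd\H os and Simonovits proved that $\ex(n,Q_3)=O(n^{8/5})$, and it is still unknown whether the exponent can be lowered to $3/2$, the exponent of the $4$-cycle. We show that in unbalanced bipartite graphs the cube and the $4$-cycle behave differently: for all $m\le n$ there is a cube-free bipartite graph with parts of sizes $m$ and $n$ and with $\Omega(\min\{mn^{3/5},m^{1/2}n\})$ edges. For $n=m^\gamma$ and $1<\gamma<15/7$, this is a power improvement over both the $C_4$-free and the random construction. For $m\le n^{4/5}$, our graphs have the Erd\H os--Simonovits density $n^{-2/5}$.

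We also prove that every properly edge-coloured $n$-vertex graph with $C\log(1/\eps)\,n\log n$ edges has a cycle of some length $k$ with more than $(1-\eps)k$ colours. This improves exponentially the dependence on $\eps$ in a theorem of Janzer and Sudakov.
\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,H)$ is the largest number of edges in an $H$-free graph on $n$ vertices. Its bipartite version $\ex(m,n,H)$ is the largest number of edges in an $H$-free bipartite graph with parts of sizes $m$ and $n$. One of the oldest open cases is the cube $Q_3$, which is $K_{4,4}$ with a perfect matching removed. The problem goes back to Tur\'an and was recorded by Erd\H os \cite{Erd64} in 1964. Erd\H os and Simonovits \cite{ES69} proved that $\ex(n,Q_3)=O(n^{8/5})$. The best lower bound has order $n^{3/2}$ and comes from graphs without $4$-cycles. For higher-dimensional cubes, Janzer and Sudakov \cite{JS} obtained a power improvement over the upper bound given by dependent random choice, but in dimension three neither exponent has moved.

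Pinchasi and Sharir extended the cube theorem to unbalanced graphs, and F\"uredi \cite{Fur13} later gave a short proof with explicit constants.

\begin{theorem}[Pinchasi--Sharir \cite{PS}]\label{thm:PS}
We have $\ex(m,n,Q_3)=O\big((mn)^{4/5}+mn^{1/2}+m^{1/2}n\big)$.
\end{theorem}

Let $m\le n$. There are two standard lower bounds. Graphs without $4$-cycles have at most $mn^{1/2}+n$ edges, so this is the most they can give. The probabilistic deletion method gives $\Omega((mn)^{8/11})$. Our first result beats both.

\begin{theorem}\label{thm:cube}
For all positive integers $m\le n$,
$$\ex(m,n,Q_3)\ge \frac1{128}\min\big\{mn^{3/5},\ m^{1/2}n\big\}.$$
\end{theorem}

For $n=m^{\gamma}$, this improves on both standard bounds by a power of $m$ whenever $1<\gamma<15/7$. We are not aware of an earlier improvement in this range. For example, at $\gamma=5/4$ the exponents of $m$ are as follows.
\begin{center}
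\begin{tabular}{c|c|c|c}
$C_4$-free graphs & deletion method & Theorem \ref{thm:cube} & upper bound (Theorem \ref{thm:PS})\\ \hline
$1.625$ & $1.636\dots$ & $1.75$ & $1.8$
\end{tabular}
\end{center}

The exponent $3/5$ has a natural meaning. If the Erd\H os--Simonovits bound is sharp, then deleting vertices from one side of an extremal bipartite graph shows that $\ex(m,n,Q_3)=\Omega(mn^{3/5})$ for all $m\le n$. Theorem \ref{thm:cube} proves this consequence unconditionally for $m\le n^{4/5}$. In the remaining range, the construction is optimal among graphs with bounded codegrees in the larger part.

\begin{corollary}\label{cor:tight}
Fix $s\ge2$ and let $m\le n\le m^{5/4}$. Consider cube-free bipartite graphs with parts of sizes $m$ and $n$ in which any two vertices of the second part have at most $s$ common neighbours. The maximum number of edges in such a graph is $\Theta_s(m^{1/2}n)$.
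\end{corollary}

\subsection{Almost rainbow cycles}

A cycle in an edge-coloured graph is \emph{rainbow} if its edges have distinct colours. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} asked how many edges force a rainbow cycle in a properly edge-coloured $n$-vertex graph. The hypercube, coloured by direction, shows that $\Omega(n\log n)$ edges are needed, and this is conjectured to be the truth. Janzer and Sudakov \cite{JS}, and independently Kim, Lee, Liu and Tran \cite{KLLT}, proved the upper bound $O(n\log^2n)$. The best known bound, $O(n\log n\log\log n)$, is due to Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ}, and Lin \cite{Lin} recently found a short proof of it.

Call a cycle or closed walk of length $k$ \emph{$\eps$-rainbow} if it has more than $(1-\eps)k$ different colours. Janzer and Sudakov \cite{JS} showed that, for large $n$ and $0<\eps<1/2$, already $\frac4\eps n\log n$ edges force an $\eps$-rainbow cycle. We replace $1/\eps$ by its logarithm. All logarithms are natural.

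\begin{theorem}\label{thm:rainbow}
Let $n\ge2$ and $0<\eps<1/2$. Every properly edge-coloured $n$-vertex graph with at least $2560\log(1/\eps)\,n\log n$ edges contains an $\eps$-rainbow cycle.
\end{theorem}

The earlier results together give the factor $\min\{1/\eps,\log\log n\}$ in front of $n\log n$. The factor $\log(1/\eps)$ is of smaller order whenever $\eps\to0$ and $1/\eps=(\log n)^{o(1)}$. Removing the dependence on $\eps$ altogether is equivalent to the conjecture above.

We stress that these results fall short of the main open problems in the area. Theorem \ref{thm:cube} gives nothing new when $m=n$, and Theorem \ref{thm:rainbow} does not improve the bound for exactly rainbow cycles.

We prove Theorem \ref{thm:cube} and Corollary \ref{cor:tight} in Section \ref{sec:cube}, and Theorem \ref{thm:rainbow} in Section \ref{sec:rainbow}. Section \ref{sec:remarks} contains a related construction and some questions.

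\section{Cube-free graphs}\label{sec:cube}

\subsection{The idea and a preliminary lemma}

Our graph is an incidence graph between points and parabolas over a finite field. In this language, a cube consists of four points and four parabolas, one through each triple of the points. In characteristic two, the linear coefficients of these four parabolas always add up to zero. We can therefore exclude cubes by restricting that one coefficient to a Sidon set.

Restricting a parameter of an incidence structure to a set without solutions of some equation is a familiar idea; see Ruzsa and Szemer\'edi \cite{RSz} or Timmons and Verstra\"ete \cite{TV}. The new ingredient is the identity for four parabolas. We use Lindstr\"om's Sidon set \cite{Lind}.

\begin{lemma}\label{lem:sidon}
If $q>1$ is a power of $4$, then there is a set $B\subset\F_q$ of size $\sqrt q$ in which no four distinct elements add up to zero.
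\end{lemma}

\begin{proof}
Identify the additive group of $\F_q$ with $\F_{\sqrt q}^2$ and let $B=\{(u,u^3):u\in\F_{\sqrt q}\}$. If $u_1,\dots,u_4$ are distinct and add up to zero, then
$$u_1^3+u_2^3+u_3^3+u_4^3=(u_1+u_2)(u_1+u_3)(u_2+u_3)\ne0. \qedhere$$
\end{proof}

\subsection{The construction}

Let $q$ and $B$ be as in Lemma \ref{lem:sidon}. Define a bipartite graph $G_q$ as follows. One part is the set $\F_q^2$ of \emph{points}. The other is the set of \emph{curves}
$$f(X)=aX^2+bX+c\qquad(a,c\in\F_q,\ b\in B).$$
A point $(x,y)$ is joined to a curve $f$ if $y=f(x)$. There are $q^2$ points, each of degree $q^{3/2}$, and $q^{5/2}$ curves, each of degree $q$. Two distinct curves have at most two common neighbours.

\begin{lemma}\label{lem:free}
The graph $G_q$ does not contain $Q_3$.
\end{lemma}

\begin{proof}
Suppose that it does. Then there are distinct points $p_i=(x_i,y_i)$ and distinct curves $f_i=a_iX^2+b_iX+c_i$, for $1\le i\le4$, such that $p_j$ lies on $f_i$ whenever $j\ne i$. Any two of the points lie on a common curve, so $x_1,\dots,x_4$ are distinct. Hence we may define the slopes
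$$s_{jk}=\frac{y_j+y_k}{x_j+x_k}\qquad(j\neq k).$$
Since the characteristic is two, for distinct $i,j,k$ we have
\begin{equation}\label{eq:slope}
s_{jk}=a_i(x_j+x_k)+b_i.
\end{equation}
Let $\{i,j,k,l\}=\{1,2,3,4\}$. Adding \eqref{eq:slope} over the three pairs in $\{j,k,l\}$ gives
$$s_{jk}+s_{jl}+s_{kl}=2a_i(x_j+x_k+x_l)+3b_i=b_i.$$
Now sum over $i$. Each slope occurs exactly twice, so
$$b_1+b_2+b_3+b_4=0.$$
By the choice of $B$, two of the $b_i$ are equal, say $b_1=b_2$. Applying \eqref{eq:slope} to $s_{34}$ with $i=1$ and with $i=2$ gives $a_1=a_2$. Both $f_1$ and $f_2$ pass through $p_3$, so $c_1=c_2$ as well. Thus $f_1=f_2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
If $m<32$, then a star with $n$ edges suffices, so assume that $m\ge32$. In both cases below we add isolated vertices at the end to obtain parts of the correct sizes.

First let $m\le n^{4/5}$, and let $q$ be the largest power of $4$ with $q^{5/2}\le n$. Then $q\ge4$ and $q>n^{2/5}/4$. Keep all curves of $G_q$ and $\min\{m,q^2\}\ge m/16$ points. Every remaining point has degree $q^{3/2}\ge n^{3/5}/8$, so there are at least $mn^{3/5}/128$ edges.

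Now let $m\ge n^{4/5}$, and let $q$ be the largest power of $4$ with $q^2\le m$. Then $q\geq 4$ and $q>m^{1/2}/4$. Keep all points and $\min\{n,q^{5/2}\}\ge n/32$ curves. Every remaining curve has degree $q$, so there are at least $m^{1/2}n/128$ edges.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
The graphs just constructed satisfy the codegree condition, which gives the lower bound. Conversely, if a graph with $e$ edges satisfies the condition, then counting paths of length two gives $m\binom{e/m}{2}\le s\binom n2$. Hence $e\le m+n\sqrt{sm}$.
\end{proof}

\section{Almost rainbow cycles}\label{sec:rainbow}

We grow two large sets from one vertex, using rainbow walks in two disjoint sets of colours, and then join the two sets by a very short path. The growth step is a weighted version of the argument of \cite{ABSZZ}, in the form given by Lin \cite{Lin}. The edge expansion used in those papers is too weak to provide the short path. We therefore replace their choice of an expanding subgraph by a choice of vertex weights that satisfy a logarithmic Sobolev inequality. The weights solve a variational problem, in the spirit of the extremal functions studied by Rothaus \cite{Rot}.

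Throughout this section, $K\ge256$ and $G$ is a properly edge-coloured graph with $n\ge2$ vertices and at least $4Kn\log n$ edges.

\subsection{Choosing the weights}

Let $h(a,b)=ab/(a+b)$ for $a,b\ge0$, with $h(0,0)=0$. Note that $h(a,b)\le\min\{a,b\}$. For a probability vector $\sigma$ on $V(G)$, let
$$\Phi(\sigma)=\sum_{uv\in E(G)}h(\sigma_u,\sigma_v)+K\sum_u\sigma_u\log\sigma_u .$$
Let $\pi$ maximize the continuous function $\Phi$, let $\lambda=\Phi(\pi)$, and let $W$ be the support of $\pi$. Evaluating $\Phi$ at the uniform vector shows that
\begin{equation}\label{eq:lambda}
\lambda\ge \frac{e(G)}{2n}-K\log n\ge K\log n .
\end{equation}
From now on all neighbourhoods, walks and distances are taken in $G[W]$, and $\pi(S)=\sum_{u\in S}\pi_u$. A \emph{density} is a function $f:W\to[0,\infty)$ with $\sum_u\pi_uf_u=1$. For a density $f$, we write $\Ent(f)=\sum_u\pi_uf_u\log f_u$.

\begin{lemma}\label{lem:LSI}
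For every $u\in W$,
\begin{equation}\label{eq:EL}
\sum_{v\in N(u)}\frac{\pi_v^2}{(\pi_u+\pi_v)^2}=\lambda+K\log\frac1{\pi_u}.
\end{equation}
Moreover, every density $f$ satisfies
\begin{equation}\label{eq:LSI}
K\,\Ent(f)\le\sum_{uv\in E(G[W])}\frac{h(\pi_u,\pi_v)^2(f_u-f_v)^2}{\pi_uf_u+\pi_vf_v},
\end{equation}
where terms with $f_u=f_v=0$ are taken to be zero.
\end{lemma}

\begin{proof}
Write $D_u$ for the left-hand side of \eqref{eq:EL}. The vector $\pi$ is an interior maximum of $\Phi$ on the simplex of probability vectors on $W$. Hence $D_u+K\log\pi_u$ takes the same value for all $u\in W$. Since $\sum_u\pi_uD_u=\sum_{uv}h(\pi_u,\pi_v)$, averaging with respect to $\pi$ shows that this value is $\lambda$. This proves \eqref{eq:EL}.

Now let $\sigma_u=\pi_uf_u$. Then $\Phi(\sigma)\le\lambda=\sum_u\sigma_u(D_u+K\log\pi_u)$, which rearranges to
$$K\,\Ent(f)\le\sum_u\sigma_uD_u-\sum_{uv}h(\sigma_u,\sigma_v).$$
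With $a=\pi_u$ and $b=\pi_v$, the edge $uv$ contributes
$$\frac{ab(bf_u+af_v)}{(a+b)^2}-\frac{abf_uf_v}{af_u+bf_v}=\frac{a^2b^2(f_u-f_v)^2}{(a+b)^2(af_u+bf_v)}$$
to the right-hand side. This proves \eqref{eq:LSI}.
\end{proof}

We need three properties of the weights. The first is edge expansion. For $S\subset W$, let $\partial S$ be the set of edges between $S$ and $W\setminus S$.

\begin{lemma}\label{lem:iso}
For every non-empty $S\subset W$,
$$\sum_{uv\in\partial S}\min\{\pi_u,\pi_v\}\ge K\pi(S)\log\frac1{\pi(S)}.$$
In particular, $G[W]$ is connected.
\end{lemma}

\begin{proof}
Apply \eqref{eq:LSI} to $f=\mathbf 1_S/\pi(S)$, and use that $h(a,b)^2/a\le\min\{a,b\}$.
\end{proof}

The second property is that large sets are close to each other. The proof is Herbst's argument (see \cite{Led}), with \eqref{eq:EL} in place of a bound on the maximum degree.

\begin{lemma}\label{lem:dist}
For all non-empty $S,T\subset W$ and all $0<\theta\le1/2$,
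$$\dist(S,T)\le\frac1\theta\log\frac1{\pi(S)\pi(T)}+\frac{6\theta\lambda}K .$$
\end{lemma}

\begin{proof}
Let $g:W\to\mathbb R$ change by at most $1$ along every edge. For $0<t\le1/2$, let $Z_g(t)=\sum_u\pi_ue^{tg_u}$, and consider the density $f=e^{tg}/Z_g(t)$. If $uv$ is an edge with $f_u\ge f_v$, then $f_u-f_v\le tf_u$. The corresponding term in \eqref{eq:LSI} is therefore at most $t^2\pi_uf_u\pi_v^2/(\pi_u+\pi_v)^2$. By \eqref{eq:EL},
$$K\,\Ent(f)\le t^2\sum_u\pi_uf_u\Big(\lambda+K\log\frac1{\pi_u}\Big)\le t^2\big(\lambda+K\log n+K\,\Ent(f)\big).$$
The second inequality holds because the probability vector $(\pi_uf_u)$ has entropy at most $\log n$. Using \eqref{eq:lambda} and $t^2\le1/4$, we obtain $\Ent(f)\le3t^2\lambda/K$.

Direct differentiation shows that the derivative of $t^{-1}\log Z_g(t)$ is $\Ent(f)/t^2$. Also, $t^{-1}\log Z_g(t)\to\sum_u\pi_ug_u$ as $t\to0$. Hence
$$\frac1\theta\log Z_g(\theta)\le\sum_u\pi_ug_u+\frac{3\theta\lambda}K .$$
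Take $g_u=\dist(u,S)$, and add the inequalities for $g$ and $-g$. The lemma follows, since $Z_g(\theta)\ge\pi(T)e^{\theta\,\dist(S,T)}$ and $Z_{-g}(\theta)\ge\pi(S)$.
\end{proof}

The third property lets us start with long rainbow walks.

\begin{lemma}\label{lem:core}
There is a non-empty subgraph $H$ of $G[W]$ with minimum degree at least $\lambda/2$ such that $\pi_u\ge2n^{-2}$ for all $u\in V(H)$.
\end{lemma}

\begin{proof}
Let $W_0=\{u:\pi_u\ge2n^{-2}\}$. We have $\sum_{uv}\min\{\pi_u,\pi_v\}\ge\Phi(\pi)=\lambda$. The edges not inside $W_0$ contribute less than $1\le\lambda/2$ to this sum, so the edges inside $W_0$ contribute more than $\lambda/2$.

If $G[W_0]$ had no subgraph of minimum degree at least $\lambda/2$, we could order $W_0$ so that every vertex has fewer than $\lambda/2$ later neighbours. The edges inside $W_0$ would then contribute at most $\sum_u\pi_u\lambda/2\le\lambda/2$, a contradiction.
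\end{proof}

\subsection{Growing two large sets}

Fix a vertex $x\in V(H)$, and let $\ell=\lceil\lambda/16\rceil$. A walk is \emph{rainbow} if it repeats no colour. For a set $B$ of colours, let $U(B)$ be the set of endpoints of rainbow walks that start at $x$, have length at least $\ell$, and use only colours from $B$. Write $\mu(B)=\pi(U(B))$, and note that $\mu$ is increasing in $B$.

\begin{lemma}\label{lem:grow}
Let $\delta=e^{-K/128}$. The colours can be partitioned into sets $B$ and $B'$ with
$$\mu(B)\mu(B')\ge\exp(-8\delta\log n).$$
\end{lemma}

\begin{proof}
Let $B_q$ be a random set containing each colour independently with probability $q$.

\medskip
\noindent\emph{Claim 1.} If $q\ge1/4$, then $\mu(B_q)\ge2n^{-2}$ with probability at least $1-\delta$.

\medskip
\noindent\emph{Proof of Claim 1.} The edges of $H$ at any vertex have at least $\lambda/2$ different colours. By Chernoff's inequality and \eqref{eq:lambda}, the probability that some vertex of $H$ sees fewer than $\lambda/16$ colours of $B_q$ in $H$ is at most
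$$ne^{-\lambda/64}\le n^{1-K/64}\le n^{-3K/256}\le\delta.$$
If there is no such vertex, then we can greedily build a rainbow walk of length $\ell$ in $H$ that starts at $x$ and uses colours from $B_q$. Its endpoint has weight at least $2n^{-2}$. $\Box$

\medskip
Define
$$Y(B)=\log\frac1{\max\{\mu(B),n^{-2}\}}\qquad\text{and}\qquad\Delta_c(B)=Y(B\setminus\{c\})-Y(B\cup\{c\}).$$
Then $0\le Y(B)\le2\log n$ and $\Delta_c(B)\ge0$.

\medskip
\noindent\emph{Claim 2.} If $\mu(B)\ge2n^{-2}$, then $\sum_c\Delta_c(B)\ge\frac K2Y(B)$.

\medskip
\noindent\emph{Proof of Claim 2.} Write $\mu=\mu(B)$. Let $w_c$ be the sum of $\min\{\pi_u,\pi_v\}$ over the edges $uv\in\partial U(B)$ of colour $c$, where $u$ denotes the endpoint in $U(B)$. These edges form a matching, so $w_c\le\mu$. By Lemma \ref{lem:iso}, we have $\sum_cw_c\ge K\mu Y(B)$. It therefore suffices to show that $\Delta_c(B)\ge w_c/(2\mu)$ for every colour $c$.

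If $c\notin B$, then each of these edges has $v\in U(B\cup\{c\})\setminus U(B)$. Hence $\mu(B\cup\{c\})\ge\mu+w_c$, and
$$\Delta_c(B)\ge\log(1+w_c/\mu)\ge w_c/(2\mu).$$

If $c\in B$, then each of these edges has $u\notin U(B\setminus\{c\})$. Indeed, a walk to $u$ avoiding the colour $c$ could be extended to $v$, which would put $v$ in $U(B)$. Hence $\mu(B\setminus\{c\})\le\mu-w_c$, and
$$\Delta_c(B)\ge\min\Big\{\log\frac{\mu}{\mu-w_c},\ \log2\Big\}\ge\frac{w_c}{2\mu}.\quad\Box$$

\medskip
Let $y(q)=\E\,Y(B_q)$. Differentiating with respect to the probability of each colour in turn (the Russo--Margulis formula) gives $y'(q)=-\E\sum_c\Delta_c(B_q)$. By the two claims, for $1/4\le q\le1/2$ we have
$$y'(q)\le-\frac K2\big(y(q)-2\delta\log n\big).$$
Since $y(1/4)\le2\log n$, it follows that
$$y(1/2)\le2\delta\log n+2e^{-K/8}\log n\le4\delta\log n.$$
The complement of $B_{1/2}$ has the same distribution as $B_{1/2}$. So there are complementary sets $B$ and $B'$ with $Y(B)+Y(B')\le8\delta\log n$. As $K\ge256$, this is less than $2\log n$. Hence $Y(B)=\log(1/\mu(B))$ and $Y(B')=\log(1/\mu(B'))$, and the lemma follows.
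\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rainbow}]
Let $K=640\log(1/\eps)$. Then $K\ge256$, the graph has at least $4Kn\log n$ edges, and $8\delta=8\eps^5\le\eps^2$. Take $B$ and $B'$ from Lemma \ref{lem:grow}. By Lemma \ref{lem:dist} with $\theta=\eps$, and by \eqref{eq:lambda}, some $u\in U(B)$ and $u'\in U(B')$ are joined by a path of length
$$r\le\eps\log n+\frac{6\eps\lambda}K\le\frac{7\eps\lambda}K<\frac{\eps\lambda}8 .$$
Combine this path with a rainbow walk from $x$ to $u$ in colours from $B$ and a rainbow walk from $x$ to $u'$ in colours from $B'$, each of length at least $\ell$. We obtain a closed walk of length $k\ge2\ell\ge\lambda/8$ with at least $k-r>(1-\eps)k$ colours. Thus $G$ has an $\eps$-rainbow closed walk.

We pass to a cycle as in \cite{JS}. Take a shortest $\eps$-rainbow closed walk. Its length is not $2$, because $\eps<1/2$. If it visited some vertex twice, it would split into two shorter closed walks, at least one of which is $\eps$-rainbow. Hence it is a cycle.
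\end{proof}

\section{Concluding remarks}\label{sec:remarks}

When $n\ge m^2$, a variant of our construction does better than Theorem \ref{thm:cube}. Let $r$ be any prime power, and let $A\subset\F_r^j$ contain no four collinear points. Consider the incidence graph between the points of $\F_r\times\F_r^j$ and the curves $aX^2+bX+c$ with $a\in A$ and $b,c\in\F_r^j$.

Suppose that this graph contains a cube, labelled as in Lemma \ref{lem:free}. Let $g$ be the polynomial of degree at most three through the four points, and let $\kappa\in\F_r^j$ be its coefficient of $X^3$. Then $f_i=g-\kappa\prod_{l\ne i}(X-x_l)$. So $\kappa\ne0$, and $a_i+\kappa x_i$ does not depend on $i$. This gives four collinear points in $A$, a contradiction.

For $j\in\{3,4\}$ we may take $A$ to be the graph of the norm map $\F_{r^{j-1}}\to\F_r$, which meets every line in at most $j-1$ points. The resulting graph has $r^{j+1}$ points, $r^{3j-1}$ curves and density $r^{-j}$. Choosing $r$ to be a suitable power of two and deleting points as before, we obtain
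$$\ex(m,n,Q_3)=\Omega(mn^{5/8})\ \text{ for }m\le n^{1/2},\qquad \ex(m,n,Q_3)=\Omega(mn^{7/11})\ \text{ for }m\le n^{5/11}.$$

The main question left open is whether $\ex(n,Q_3)/n^{3/2}$ is unbounded. Our method cannot answer it directly. In Lemma \ref{lem:free}, any three points of a curve determine that curve, so the curves have bounded codegrees. Corollary \ref{cor:tight} shows that we have reached the limit of such constructions for $m\le n\le m^{5/4}$. A cube-free graph with $\omega(n^{3/2})$ edges must have unbounded codegrees on both sides, whereas ours have them on one side only.

Finally, the factor $\log(1/\eps)$ in Theorem \ref{thm:rainbow} comes entirely from the exponential decay of $y(q)$ in Lemma \ref{lem:grow}. The same decay produces the factor $\log\log n$ in \cite{ABSZZ,Lin}. It would be interesting to decide whether $o(\log(1/\eps))\,n\log n$ edges suffice as $\eps\to0$.

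\end{document}
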